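\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{obs}{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the classification of rotational surfaces\\ of prescribed linear Weingarten curvature in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b$ be non-zero constants and $\phi$ an even, nowhere vanishing $C^1$ function. Bueno and Ortiz classified the rotational surfaces in $\R^3$ with $2aH+bK=\phi(\langle N,e_3\rangle)$ when this equation is elliptic or hyperbolic. We derive their classification from one identity and one sign rule, using only the basic existence and uniqueness theorems for ordinary differential equations. We also correct two points in the original statements.
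\end{abstract}

\section{Introduction}

This paper deals with oriented surfaces in $\R^3$ whose mean curvature $H$, Gauss curvature $K$ and Gauss map $N$ are related by
\begin{equation}\label{eq:main}
2aH+bK=\Phi(N),\qquad \Phi(N)=\phi(\langle N,e_3\rangle),
\end{equation}
where $a,b\neq0$ are constants and $\phi\in C^1([-1,1])$ is even and has no zeros. Following Bueno and Ortiz \cite{BuOr}, we call them \emph{$\Phi$-surfaces}, and \emph{rotational} means invariant under the rotations about the $z$-axis. Eqn.~\eqref{eq:main} is \emph{elliptic} if $a^2+b\phi>0$ on $[-1,1]$, and \emph{hyperbolic} if $a^2+b\phi<0$ on $[-1,1]$.

A constant $\phi$ gives the linear Weingarten surfaces. Their rotational examples were studied by Rosenberg, Sa Earp and Toubiana \cite{RoSa,SaTo} in the elliptic case and by L\'opez \cite{Lop} in the hyperbolic one. Hertrich-Jeromin, Mundilova and Tjaden \cite{HMT} parametrized them explicitly as parallel surfaces of surfaces of constant Gauss curvature. For general elliptic Weingarten relations see Fern\'andez and Mira \cite{FeMi}, and for $b=0$ and variable $\phi$ see Bueno, G\'alvez and Mira \cite{BGM}.

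The classification for Eqn.~\eqref{eq:main} consists of Thms.~3.1, 3.2 and 4.1 of \cite{BuOr}; we always refer to the arXiv version. The proof there follows each family of orbits through the monotonicity regions of a phase plane. It uses a fixed point argument of Bueno and L\'opez \cite{BuLo} to start at the axis, a linearization at the equilibrium, and several comparisons with systems in which $\phi$ is constant.

Our aim is to give a proof that needs none of these tools. Let $x$ be the distance to the axis and $u$ the vertical component of the unit tangent of the profile curve. When $u$ is regarded as a function of $x$, Eqn.~\eqref{eq:main} becomes
\begin{equation}\label{eq:intro}
\frac{d}{dx}(ax+bu)^2=2x\,(a^2+b\phi).
\end{equation}
The right-hand side has a sign, and this restricts the ways in which a profile can end. It is also continuous at the points where the usual system is singular, so Peano's theorem produces the spheres and the singular elliptic examples all at once. The remaining information comes from a sign rule: $u$ and $x\phi-au$ can only cross zero upwards.

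The use of $u(x)$ as the unknown is the method of Carretero and Castro \cite{CaCa}, who call it the geometric linear momentum. For constant $\phi$, Eqn.~\eqref{eq:intro} is the known first integral, see \cite[Thm.~2.1]{Lop} and \cite[Section 3.3]{CaCa}. For variable $\phi$, an integrated form of it underlies the operator of \cite{BuLo}. The normalization and the reflection symmetry in Section \ref{sec2} are taken from \cite{BuOr}. Our contribution is to obtain the whole classification directly from \eqref{eq:intro} and the sign rule.

Two assertions of \cite{BuOr} do not hold as written, and we prove them in corrected form. First, the elliptic examples with non-monotone height are said there to have $K>0$, but their Gauss curvature changes sign (Obs.~\ref{obs1}). Second, the one-parameter family in the hyperbolic theorem leaves out some non-complete surfaces, which we add to the list (Obs.~\ref{obs2}). Everything else in the three theorems is proved as stated, together with the existence of each type they list.

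The paper is organized as follows. In Section \ref{sec2} we derive \eqref{eq:intro} and the sign rule, and describe the possible ends of a profile curve. In Section \ref{sec3} we prove the elliptic classification, Thm.~\ref{th:ell}, for both signs of $b$ simultaneously. In Section \ref{sec4} we prove the hyperbolic one, Thm.~\ref{th:hyp}.

\section{Differential equations of the profile curves}\label{sec2}

Surfaces are connected, immersed and of class $C^2$, and topological terms refer to the abstract surface rather than to its image. Multiplying \eqref{eq:main} by $-1$ changes the signs of $a,b,\phi$, while reversing $N$ changes only the sign of $a$. Neither operation alters $a^2$ or $b\phi$. Hence in both cases, elliptic and hyperbolic, we assume
$$a>0,\qquad \phi>0,\qquad\text{and we put}\quad r:=a/\phi(0).$$

Let $(x(s),0,z(s))$, $x>0$, be the profile of a rotational surface, with $x'=\cos\theta$, $z'=\sin\theta$ and $N=(-\sin\theta,0,\cos\theta)$. Put $u=\sin\theta$. The principal curvatures are $\theta'$ and $u/x$. Since $\phi$ is even, $\phi(\cos\theta)=f(u)$, where $f(u):=\phi(\sqrt{1-u^2})$ is continuous on $[-1,1]$ and $C^1$ on $(-1,1)$. Define
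$$P=ax+bu,\qquad Q=xf(u)-au,\qquad \Delta=a^2+bf(u).$$
Then Eqn.~\eqref{eq:main} reads $P\theta'=Q$, and
\begin{equation}\label{eq:alg}
aP+bQ=x\Delta,\qquad fP-aQ=u\Delta.
\end{equation}
The function $P$ has no zeros on the profile of a $\Phi$-surface, because $P=0$ would give $Q=0$ and then $x\Delta=0$. So these profiles are the solutions with $x>0$ of
\begin{equation}\label{eq:sys}
x'=\cos\theta,\qquad z'=\sin\theta,\qquad \theta'=Q/P.
\end{equation}
This system is $C^1$ in $(x,z,\theta)$, and thus has existence and uniqueness, wherever $P\neq0$, even if $x=0$. We take all profiles to be maximal in $\{x>0\}$.

\subsection{The orbits}

Suppose that a profile has a vertical tangent, $\theta(s_0)=\pm\pi/2$ modulo $2\pi$. Reflecting it in the plane $z=z(s_0)$ and reversing $s$ gives a solution of \eqref{eq:sys} with the same data at $s_0$. Hence the profile is symmetric about that plane. If $Q=0$ at $s_0$, then $(x,u)$ is the point $e_0:=(r,1)$, and by uniqueness the surface is the cylinder of radius $r$, which does satisfy \eqref{eq:main}. Otherwise
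\begin{equation}\label{eq:turn}
x''=-u\theta'=-xK\neq0\qquad\text{at } s_0.
\end{equation}

Leaving the cylinder aside, the vertical tangents (if any) are therefore isolated, and cut the profile into arcs, each one the mirror image of the next. On each arc $x$ is strictly monotone and $du/dx=\theta'$. Thus all the arcs define the same function $u(x)$, which is a maximal solution of
\begin{equation}\label{eq:orb}
\frac{du}{dx}=\frac QP\qquad\text{in}\quad\Omega:=\{(x,u):\ x>0,\ |u|<1,\ P\neq0\}.
\end{equation}
We call such a solution an \emph{orbit}. Conversely, an orbit gives an arc of a profile by taking $\theta=\arcsin u$ and $dz/dx=\tan\theta$. Along an orbit $P$ has constant sign, and
\begin{equation}\label{eq:K}
K=\frac{uQ}{xP}=\frac1{2x}\,\frac{d(u^2)}{dx}.
\end{equation}

\begin{lem}\label{lem:key}
Along every orbit,
\begin{equation}\label{eq:key}
\frac{d(P^2)}{dx}=2x\Delta.
\end{equation}
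Moreover, the following \emph{sign rule} holds: each of the functions $u$, $Q$ and $uQ$ has at most one zero, where it passes from negative to positive as $x$ increases.
\end{lem}

\begin{proof}
By \eqref{eq:orb} and \eqref{eq:alg}, $P\,dP/dx=aP+bQ=x\Delta$. At a zero of $u$ we have $Q=xf>0$ and $du/dx=f/a>0$. At a zero of $Q$ we have $u=xf/a>0$ and $du/dx=0$, so that $dQ/dx=f>0$. Hence each of the three functions has positive derivative at all of its zeros.
\end{proof}

\subsection{The endpoints of an orbit}\label{sec22}

The domain $(x_-,x_+)$ of an orbit is bounded, since $|u|<1$ and $Q/P\geq\min f/(2a)$ for large $x$. By \eqref{eq:key}, $P$ has limits at $x_\pm$, and then so does $u=(P-ax)/b$. We call $(x_-,u_-)$ the \emph{inner} endpoint and $(x_+,u_+)$ the \emph{outer} endpoint. By maximality both lie in $\partial\Omega$.

The function $Q$ equals $-au$ on $\{x=0\}$, $x\Delta/b$ on $\{P=0\}$, and $\phi(0)(x\mp r)$ on $\{u=\pm1\}$. So its only zeros in $\partial\Omega$ are $(0,0)$ and $e_0$. Any other endpoint is reached in finite length, because near it $|\theta'|=|Q/P|$ is bounded away from zero, while $\theta$ varies by at most $\pi$ on an arc. There are five kinds of endpoints.

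\begin{enumerate}
\item A \emph{turning point}: $|u|=1$, $x>0$, $P\neq0$ and $(x,u)\neq e_0$. The profile has a vertical tangent and continues by reflection. By \eqref{eq:turn}, a turning point is outer if $K>0$ there and inner if $K<0$. Solving \eqref{eq:sys} shows that every such point is an endpoint of exactly one orbit.

\item A \emph{cusp}: $x=0$, $u\neq0$. The profile meets the axis non-orthogonally, and $|u/x|\to\infty$.

\item A \emph{singular circle}: $x>0$, $P=0$. The surface tends to a parallel, and $|\theta'|\to\infty$.

\item The \emph{pole} $(0,0)$. By \eqref{eq:key}, $P^2/x^2\to\Delta(0)$, so $\Delta>0$. Then $P/x$ and $dP/dx=x\Delta/P$ have the same limit $\pm\sqrt{\Delta(0)}$. Consequently $u$ is $C^1$ up to $x=0$, with derivative $k=(-a\pm\sqrt{\Delta(0)})/b\neq0$ there. So $z(x)$ is $C^2$ up to $x=0$, where its derivative vanishes, and the surface closes up at the axis as a $C^2$ graph. We add this point to the surface; there $K=k^2>0$.

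\item The point $e_0$. Here $P=\Delta/f\neq0$, so by uniqueness for \eqref{eq:sys} it is not reached in finite length. The surface has an end asymptotic to the cylinder.
\end{enumerate}
In particular, the surface is non-complete exactly when its orbit has a cusp or a singular circle as an endpoint, and it has no $C^2$ extension across either.

\subsection{Periodic surfaces}

Consider a complete, properly immersed rotational surface that is invariant under a non-zero vertical translation. It is of \emph{unduloid type} if its profile is a non-constant graph over the axis, in which case it is embedded. It is of \emph{nodoid type} if its profile has self-intersections and nowhere vanishing curvature.

\begin{lem}\label{lem:per}
Suppose that both endpoints of an orbit are turning points. If $u_-=1$, the surface is of unduloid type. If $u_-=-1$ and $u_+=1$, it is of nodoid type.
\end{lem}

\begin{proof}
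By repeated reflection the profile is defined for all $s\in\R$, and $x,u$ are periodic. If $u_-=1$, the sign rule gives $z'=u>0$ everywhere, which proves the first assertion.

In the second case $Q>0$ at the inner endpoint, hence everywhere by the sign rule. So $\theta'$ is periodic and never zero, and we may use $\theta\in\R$ as the parameter. The reflections at $\theta=\pm\pi/2$ make $x$ a $2\pi$-periodic function. Since $dz/d\theta=uP/Q$, Eqn.~\eqref{eq:alg} gives
$$T:=z(\theta+2\pi)-z(\theta)=\int_0^{2\pi}\frac{a\sin\theta}{\phi(\cos\theta)}\,d\theta+\int_0^{2\pi}\frac{u^2\Delta}{fQ}\,d\theta .$$
The first integral vanishes and the second has the sign of $\Delta$. Thus $T\neq0$, and the surface is periodic and properly immersed. Choose $\theta_0=\pm\pi/2$ so that $dz/d\theta$ at $\theta_0$ has the sign opposite to that of $T$. Then $z(\theta_0+t)=z(\theta_0)$ for some $t>0$, and by symmetry the points with parameters $\theta_0\pm t$ coincide.
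\end{proof}

\section{The elliptic case}\label{sec3}

The next result covers Thms.~3.1 ($b>0$) and 3.2 ($b<0$) of \cite{BuOr}, with the items in the same order.

\begin{teo}\label{th:ell}
Let $a>0$, $b\neq0$, and let $\phi\in C^1([-1,1])$ be positive and even, with $a^2+b\phi>0$. The complete rotational $\Phi$-surfaces are of the following types:
\begin{enumerate}
\item the vertical cylinder of radius $a/\phi(0)$;
\item a strictly convex sphere;
\item a properly embedded, periodic surface of unduloid type;
\item a properly immersed, periodic surface of nodoid type, with self-intersections.
\end{enumerate}
Any other rotational $\Phi$-surface is an open piece of one of these, or of one of the following non-complete surfaces:
\begin{enumerate}\setcounter{enumi}{4}
\item a surface with two cusps, $K>0$ and strictly monotone height;
\item an annulus bounded by two singular circles, with $K>0$ and strictly monotone height;
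\item a surface with non-monotone height and $K$ changing sign, whose profile has positive curvature; it is an annulus bounded by two singular circles if $b>0$, and has two cusps if $b<0$;
\item a surface with strictly monotone height and $K$ changing sign; it has two cusps if $b>0$, and is an annulus bounded by two singular circles if $b<0$.
\end{enumerate}
All eight types occur for every such $a,b,\phi$.
\end{teo}

The type depends only on the sign of $P$ and on the inner endpoint of the orbit. The pole always gives a sphere, and the other possibilities are collected in the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Inner endpoint & $P<0$ & $P>0,\ u_->0$ & $P>0,\ u_-<0$\\
\hline
Turning point & impossible & type 3 & type 4\\
Cusp & type 5 & type 8 $(b>0)$ & type 7 $(b<0)$\\
Singular circle & type 6 & type 8 $(b<0)$ & type 7 $(b>0)$\\
\hline
\end{tabular}
\end{center}

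\begin{proof}
We first rule out ends asymptotic to the cylinder.

\begin{claim}
No orbit has $e_0$ as an endpoint.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, put $t=|x-r|$ and $v=\sqrt{1-u^2}>0$ along the orbit, so that $v\to0$ as $t\to0$. Since $\phi'(0)=0$, we have $Q=x\phi(v)-a\sqrt{1-v^2}=\phi(0)(x-r)+o(v)$. Also $v\,dv/dx=-uQ/P$, and $P=\Delta/f>0$ at $e_0$. Hence, for some $c>0$,
$$v\,\frac{dv}{dt}\leq-ct+o(v)\qquad\text{as } t\to0.$$
In particular $dv/dt\leq o(1)$, so $v=o(t)$. But then the right-hand side is negative for small $t$, and the positive function $v$ decreases from $0$, which is absurd.
\end{proof}

Consider any orbit. By \eqref{eq:key}, $|P|$ increases, so $P\neq0$ and $x>0$ at the outer endpoint. By the Claim, \emph{the outer endpoint is a turning point, and so $K>0$ there}. Unless the inner endpoint is also a turning point, the profile thus consists of two symmetric arcs, and ends in two poles, two cusps or two singular circles. We distinguish four cases.

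\begin{itemize}
\item $P<0$. Then $bu=P-ax<0$ and $bQ=x\Delta-aP>0$. So the height is strictly monotone, and $K>0$ by \eqref{eq:K}. Thus $u^2$ increases and $|u_-|<1$. The inner endpoint is the pole, a cusp or a singular circle, and we get type 2, 5 or 6.

\item $P>0$ and $u_-=0$. The inner endpoint is the pole, near which $K>0$. The sign rule for $uQ$ gives $K>0$ everywhere, and we get type 2.

\item $P>0$ and $u_->0$. By the sign rule $u>0$, so the height is strictly monotone. An inner turning point gives type 3 by Lemma \ref{lem:per}. At a cusp $P=bu_-$, so $b>0$, and $Q=-au_-<0$. At a singular circle $bu_-=-ax_-$, so $b<0$ and $Q=x_-\Delta/b<0$. In both situations $K<0$ near the inner endpoint, and we get type 8.

\item $P>0$ and $u_-<0$. Then $Q>0$ at the inner endpoint, hence everywhere. So $\theta'>0$ and $K$ has the sign of $u$. It follows that $u_+=1$, and both $z'=u$ and $K$ change sign. An inner turning point gives type 4 by Lemma \ref{lem:per}. Otherwise we get type 7: a cusp forces $b<0$ because $P=bu_-$, and a singular circle forces $b>0$ because $bu_-=-ax_-$.
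\end{itemize}

It remains to prove existence. At the turning points $(x_0,1)$ with $\max\{0,-b/a\}<x_0<r$, and $(x_0,-1)$ with $x_0>\max\{0,b/a\}$, we have $P>0$ and $K<0$. The first range is non-empty because $\Delta>0$. These points are inner endpoints, and give types 3 and 4.

For the other types, fix $\varepsilon=\pm1$ and a point $(x_1,u_1)\in\partial\Omega$ with $|u_1|<1$ and $\varepsilon P(x_1,u_1)\geq0$. The problem
\begin{equation}\label{eq:peano}
\frac{dw}{dx}=2x\,\Delta\!\left(\frac{\varepsilon\sqrt{|w|}-ax}{b}\right),\qquad w(x_1)=P(x_1,u_1)^2,
\end{equation}
has a continuous right-hand side near the initial point, so it has a local solution by Peano's theorem. As $\Delta>0$, we have $w>0$ for $x>x_1$. There the function $u=(\varepsilon\sqrt w-ax)/b$ has $P=\varepsilon\sqrt w\neq0$ and satisfies \eqref{eq:key}, which is equivalent to \eqref{eq:orb}. We obtain an orbit with $\varepsilon P>0$ and inner endpoint $(x_1,u_1)$. For either sign $\varepsilon$, this point can be chosen to be the pole, a cusp or a singular circle. By the cases above, this yields types 2, 5, 6, 7 and 8.
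\end{proof}

\begin{obs}\label{obs1}
Item 1.7 of Thms.~3.1 and 3.2 in \cite{BuOr} asserts both $K>0$ and non-monotone height. These properties are incompatible, since $K=z'\theta'/x$ vanishes wherever $z'$ does. The quantity that is positive on these surfaces is the curvature $\theta'$ of the profile.
\end{obs}

\section{The hyperbolic case}\label{sec4}

Assume now that $a^2+b\phi<0$. With our normalization $b<0$, and $\rho:=-b/a$ satisfies $r<\rho$. For $x_0>0$, $x_0\neq\rho$, let $\Sigma_{x_0}$ be the $\Phi$-surface whose profile has $\theta=\pi/2$ at $x=x_0$.

In \cite{BuOr} the hyperbolic equation is written with $b=1$ and $\phi<-a^2$. Our normalization turns those data into $b=-1$ and $-\phi$, and adds $\pi$ to $\theta$. So $x_0$ is the parameter used there, and our $r$, $\rho$ and $b\phi$ are the quantities $-a/\phi(0)$, $1/a$ and $\phi$ of \cite[Thm.~4.1]{BuOr}.

\begin{teo}\label{th:hyp}
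Let $a>0$, and let $\phi\in C^1([-1,1])$ be positive and even, with $a^2+b\phi<0$. There is a number $x_\infty>0$ such that the following hold.
\begin{enumerate}
\item If $x_0<r$, then $\Sigma_{x_0}$ is non-complete, with $K>0$ and two cusps.
\item If $x_0=r$, then $\Sigma_{x_0}$ is the vertical cylinder of radius $r$.
\item If $r<x_0<\rho$, then $\Sigma_{x_0}$ is a non-complete annulus with $K<0$, bounded by two singular circles.
\item Let $x_0>\rho$. If $x_0\leq x_\infty$, then $\Sigma_{x_0}$ is non-complete and has two cusps, with which it forms a topological sphere. If $x_0>x_\infty$, it is complete, periodic and of nodoid type. Moreover:
\begin{itemize}
\item[4.1.] if $b\phi\leq-2a^2$ on $[-1,1]$, then $x_\infty\leq\rho$, so only the nodoid type occurs;
\item[4.2.] if $b\phi>-2a^2$ on $[-1,1]$, then $x_\infty>\rho$, so both behaviors occur.
\end{itemize}
\item A rotational $\Phi$-surface that is not an open piece of some $\Sigma_{x_0}$ is an open piece of one of the following non-complete surfaces:
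\begin{itemize}
\item[5.1.] a surface joining a cusp to a singular circle;
\item[5.2.] an annulus bounded by two singular circles, with $\theta=-\pi/2$ at its neck;
\item[5.3.] a surface asymptotic to the cylinder at one end, with a cusp or a singular circle at the other.
\end{itemize}
\end{enumerate}
\end{teo}

\begin{proof}
As $\Delta<0$, the pole is never an endpoint. By \eqref{eq:key}, $|P|$ decreases, so a singular circle is never an inner endpoint. Item 2 was seen in Section \ref{sec2}. For $x_0\neq r,\rho$, the orbit of $\Sigma_{x_0}$ has the turning point $(x_0,1)$, where
$$P=a(x_0-\rho),\qquad Q=\phi(0)(x_0-r).$$

If $x_0<r$, then $P,Q<0$ and $K>0$ there, so this is the outer endpoint. By the sign rule $Q<0$ on the whole orbit. Hence $u>xf/a>0$ and $K>0$. By \eqref{eq:K}, $|u_-|<1$, so the inner endpoint is a cusp. This proves Item 1.

If $r<x_0<\rho$, then $P<0<Q$ and $K<0$ there, so this is the inner endpoint. By the sign rule $u,Q>0$ on the whole orbit, and hence $K<0$. By \eqref{eq:K}, $|u_+|<1$, so the outer endpoint is a singular circle. This proves Item 3.

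For Item 4, note that $P>0$ implies $bQ=x\Delta-aP<0$, that is, $Q>0$. So every orbit with $P>0$ is increasing. For $x_0>\rho$, the orbit $u$ of $\Sigma_{x_0}$ therefore has $(x_0,1)$ as its outer endpoint, and $P>0$ on all of $[x_-,x_0]$. Its inner endpoint is either a cusp or a turning point with $u_-=-1$. In the latter case $\Sigma_{x_0}$ is of nodoid type by Lemma \ref{lem:per}.

To decide between the two, solve \eqref{eq:sys} from $x=0$, $\theta=-\pi/2$, where $P=-b>0$ and $\theta'>0$. This gives an orbit $u_*$ with inner endpoint $(0,-1)$. \emph{We define $x_\infty$ by letting $(0,x_\infty)$ be the domain of $u_*$.} We must show that $u$ has a cusp if and only if $x_0\leq x_\infty$. This is clear if $u=u_*$. Otherwise the two graphs do not meet, not even at an endpoint, by uniqueness for \eqref{eq:sys} in $\{P>0\}$.
\begin{itemize}
\item If $x_0\leq x_\infty$, then $u(x_0)=1\geq u_*(x_0)$. So $u>u_*\geq-1$ on $[x_-,x_0]$, and $u$ has a cusp.
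\item If $x_0>x_\infty$ and $u$ had a cusp, then $u(0)\geq-1=u_*(0)$, so $u>u_*$ on $[0,x_\infty]$. At $x_\infty$ we would have $-1<u_*<u<1$ and $ax_\infty+bu_*>ax_\infty+bu>0$. The outer endpoint of $u_*$ would lie in $\Omega$, which is impossible.
\end{itemize}

Next, let $P_\infty\geq0$ be the value of $P$ at the outer endpoint of $u_*$. Integrating \eqref{eq:key} along $u_*$ gives
$$P_\infty^2=b^2+\int_0^{x_\infty}2x\Delta\,dx=a^2(\rho^2-x_\infty^2)+\int_0^{x_\infty}2x\,\bigl(2a^2+bf(u_*)\bigr)\,dx.$$
If $b\phi\leq-2a^2$, this yields $x_\infty\leq\rho$. If $b\phi>-2a^2$ and $P_\infty=0$, it yields $x_\infty>\rho$. If instead $P_\infty>0$, then $u_*(x_\infty)=1$ and $P_\infty=a(x_\infty-\rho)$, so again $x_\infty>\rho$. This proves Item 4.

Finally, consider an orbit having no turning point with $u=1$. A turning point with $u=-1$ has $P,Q>0$ and $K<0$, so it can only be inner. Hence the outer endpoint is a singular circle or $e_0$, and the inner one is a cusp, a turning point with $u=-1$, or $e_0$. If the outer endpoint is $e_0$, then $P<0$ and $x_-<r$, so the inner one is a cusp. The four remaining combinations are those of Item 5.
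\end{proof}

\begin{obs}\label{obs2}
Item 5 is absent from the statement of \cite[Thm.~4.1]{BuOr}, although surfaces of type 5.1 appear in its proof. None of its cases can be dropped. Indeed, for $a=1$, $b=-1$ and $\phi=3$, Eqn.~\eqref{eq:key} shows that the orbits are the arcs in $\Omega$ of the ellipses
$$u=x\pm\sqrt{C-2x^2},\qquad C>0.$$
The value $C=1/2$ gives type 5.1, and the lower branch for $C=3/2$ gives type 5.2. The upper branch for $C=2/3$ touches $u=1$ at $e_0=(1/3,1)$, and its two halves give the two surfaces of type 5.3. This agrees with \cite{Lop}, where the equilibrium is shown to be a saddle, and with the presence of the parallel surfaces of the pseudosphere in \cite{HMT}.
\end{obs}

\end{document}
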